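\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\begin{center}
{\Large\bf On convergent expansions in single scalar field cosmology}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
{\small {\bf Abstract}\\
The series used to describe a flat universe driven by one scalar field are local or asymptotic.
This paper gives an expansion which converges globally, for potentials of any shape and sign.
The Friedmann equation is identified as a Loewner equation. As a consequence the energy density
is the top of the spectrum of a tridiagonal matrix, built by quadratures from the potential along
the path of the field. Finite truncations converge monotonically, also at and across turning points.
For non-negative potentials their relative error has an explicit bound depending only on the size
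of the matrix and the number of $e$-folds. A single such matrix describes all solutions descending
from infinite field values, with the inflationary attractor at the edge of its continuous spectrum,
and the convergence is uniform over this family.}

\section{Scalar fields and the Hubble rate \label{s1}}

A homogeneous scalar field is the simplest dynamical source of cosmic acceleration, and it underlies
many models of inflation \cite{linde} and dark energy \cite{wetterich}. Yet even for one field in a flat
universe the general solution is known in closed form only for special potentials \cite{sb,fss}.
In other cases one turns to expansions.

Van Holten \cite{vh} expanded the Hubble parameter in powers of the field near a regular point, and
in powers of a square root of the field displacement near a turning point. These series are local, they
require an analytic potential, and their radii of convergence are left undetermined. Near the big bang,
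where the leading behaviour is well understood \cite{hblh,ringstrom}, there are formal expansions about
kinetic dominance \cite{hlh,mm}. The inflationary attractor is described by asymptotic slow-roll
and centre-manifold series, whose range has been extended by rational approximants and by heuristic
Borel summation \cite{lpb,au,ammv}. The closest approach to a global description known to us is that of
Medina and \'Alvarez \cite{ma}, who match Pad\'e sums of the kinetic and slow-roll series. As they point
out, this summation is used on an empirical basis. Here we construct one expansion which covers all these
regimes, and we prove that it converges.

We set $8\pi G=1$ and use the rescaled field $u=\sqrt{3/2}\,\varphi$. With $H=\dot a/a$ the equations are
\be
\ddot u+3H\dot u+\frac32\,V_u=0,\qquad \dot H=-\frac13\,\dot u^2,\qquad
\rho\equiv 3H^2=\frac13\,\dot u^2+V .
\label{eom}
\ee
The potential is any real $C^2$ function. Where $\dot u\neq0$ these equations reduce to the
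Hamilton-Jacobi equation $H^2-H_u^2=V/3$ \cite{sb,vh}.

The main result takes its simplest form for $V\geq0$. To each path of the field we associate a
tridiagonal matrix, in which the initial density enters through the first diagonal element only. Let
$3H_n^2$ be the largest eigenvalue of its upper left $(n+1)\times(n+1)$ block. If the universe expands by
$N$ $e$-folds while the field follows this path, the final Hubble parameter $H_f$ satisfies
\be
H_n\;\leq\;H_f\;\leq\;H_n\cosh\frac{3N+\ln4}{4n+2},\qquad n=0,1,2,\ldots,
\label{main}
\ee
whatever the potential and the number of turning points on the path. This is derived, together with its
extension to potentials of either sign, in sects.\ \ref{s2}--\ref{s5}. The big bang and the attractor, for
which $N$ is infinite, are treated in sect.\ \ref{s6}.

Several of the tools are standard: the relation between Loewner's equation and Cauchy transforms of
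measures \cite{bauer,fhs}, the moment problem \cite{akhiezer}, and Chebyshev estimates for the Lanczos
method \cite{kaniel}. The idea of proving convergence of a resummation from a positivity property is
familiar from the anharmonic oscillator \cite{lmsw}. What appears to be new is that eqs.\ (\ref{eom}) possess
this structure, and that it persists at turning points and on the attractor.

\section{Dynamics: the path of the field as a clock \label{s2}}

Consider a solution with non-constant field on an interval $t_i\leq t\leq t_f$, with $H_f\geq0$. As $H$
decreases, the universe expands throughout. Contracting periods follow by time reversal. If $\dot u$ and
$\ddot u$ vanish together, then $V_u=0$ and the field is constant by uniqueness. The zeros of
$\dot u$ are therefore isolated turning points, and the distance
\be
s=\int_t^{t_f}|\dot u|\,dt',\qquad 0\leq s\leq S,
\ee
is a strictly monotonic parameter, running backward in time. We write $U(s)$ for the potential along the
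path. It is continuous, with corners at the turning points. From eqs.\ (\ref{eom}),
\be
\frac{d\sqrt\rho}{ds}=\sqrt{\rho-U},\qquad \int_0^s\frac{ds'}{\sqrt{\rho-U}}=\sqrt3\,(t_f-t).
\label{path}
\ee
Without a potential $\rho$ would grow like $e^{2s}$. We remove this factor by defining
\be
y=e^{-2s}\rho,\qquad w=e^{-2s}U,\qquad \alpha_0=\int_0^S w\,ds,\qquad M=\int_0^S|w|\,ds .
\ee
The boundary values are the final density $y(0)=\rho_f$ and the rescaled initial density
\be
A=y(S)=e^{-2S}\rho_i\geq0 .
\ee
We also allow $S=\infty$, for a solution traced back to infinite field values, provided $w$ is integrable and
tends to zero. Then $A=\lim y(s)$. The trivial case $w\equiv0$ is excluded.

The first equation (\ref{path}) now reads
\be
\frac{dy}{ds}=2\,[R(y,w)-y],\qquad R(y,w)=\sqrt{y(y-w)} .
\label{ode}
\ee
Let $I_w$ be the closed real segment between $0$ and $w$. We continue $R$ to complex $y\notin I_w$, choosing
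the branch with $R\sim y$ at infinity. Cauchy's formula, applied to the jump across $I_w$, gives
\be
\frac{dy}{ds}=-w-\frac2\pi\int_{I_w}\frac{\sqrt{x(w-x)}}{y-x}\,dx ,
\label{loewner}
\ee
the integral being taken in the direction of increasing $x$. Apart from the real drift $-w$, this is the
reverse chordal Loewner equation, driven by a semicircle distribution. The weight is positive for either
sign of the potential, which is the reason for using $\rho$ rather than $H$ as the variable.

Three properties will be needed. First, by eq.\ (\ref{loewner}), $\im y$ is non-decreasing in the upper
half-plane. Second, the substitution $y=\frac w2+\frac w4(\zeta+\zeta^{-1})$ with $|\zeta|\geq1$ gives
$R=\frac w4(\zeta-\zeta^{-1})$, so that
\be
\left|\frac{dy}{ds}+w\right|=\left|\frac w\zeta\right|\leq|w| .
\label{speed}
\ee
In particular $y$ has a limit if $S=\infty$. Third, for real $y>\max(0,w)$,
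\be
2\,\frac{\partial R}{\partial y}=\chi+\frac1\chi\geq2,\qquad \chi=\sqrt{1-\frac wy},
\label{chi}
\ee
and $\chi+1/\chi$ is non-increasing in $y$. On a cosmological solution $\chi=|\dot u|/3H$.

Let $y_z$ denote the solution of eq.\ (\ref{ode}) with $y_z(0)=z$. Suppose $y$ is a real solution with
$y\geq\max(0,w)$ along the whole path, equality being allowed. By (\ref{chi}) the right-hand side of
(\ref{ode}) is non-decreasing in $y$. It follows that for every $z>y(0)$ the solution $y_z$ stays away from
$I_w$, exists along the whole path, and obeys
\be
y_z(s)-y(s)\geq z-y(0)>0 .
\label{comp}
\ee
The symmetry $(y,w)\to(-y,-w)$ gives the corresponding statement to the left of $I_w$.

\section{On complex values of the energy density \label{s3}}

We keep the path fixed and study the map
\be
F(z)=y_z(S).
\ee
In this section only the continuity of $w$ is used. Let $b_+$ be the infimum of the real $z$ for which $y_z$
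stays strictly to the right of $I_w$ along the whole path. Let $b_-$ be the supremum of those for which it stays
strictly to the left. By (\ref{speed}),
\be
0\leq\pm b_\pm\leq2M+\sup|w|,
\ee
and by (\ref{comp}) every $z>b_+$ or $z<b_-$ has the respective property. If $U\geq0$, a negative solution
is non-increasing, so $b_-=0$. We call $[b_-,b_+]$ the band and write $L=b_+-b_-$.

For non-real $z$ the solution never approaches the real axis, and by (\ref{speed}) it stays bounded. For
finite $S$ the standard theorems on dependence on initial values and on uniqueness therefore show that $F$ is
holomorphic and one-to-one outside the band. For $S=\infty$ it is the uniform limit of the maps $y_z(s)$,
and the same holds by Hurwitz's theorem.

The function $F(z)-z+\alpha_0$ is bounded by $M$, vanishes at infinity, is real on the real axis outside the
band, and has non-negative imaginary part in the upper half-plane. The Nevanlinna representation and the
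Stieltjes inversion formula \cite{akhiezer} then give
\be
F(z)=z-\alpha_0-\int_{b_-}^{b_+}\frac{d\nu(x)}{z-x},\qquad d\nu=\frac1\pi\im F(x+i0)\,dx\geq0 ,
\label{rep}
\ee
where $\nu$ has a bounded density. By monotone convergence $F$ extends continuously to $z=b_+$ from the right,
with
\be
\int\frac{d\nu(x)}{z-x}\leq M\qquad\mbox{for all } z\geq b_+ .
\label{Mbound}
\ee

Next we show that the density of $\nu$ is positive almost everywhere in the band. Let $S$ be finite and
$0<x<b_+$. Suppose that $\im F(z_k)\to0$ for a sequence $z_k\to x$ in the upper half-plane. By
(\ref{speed}) a subsequence of the $y_{z_k}$ converges uniformly. The limit $y$ is real, because
$\im y_{z_k}(s)\leq\im F(z_k)$. It solves eq.\ (\ref{ode}) with the boundary value $R(y+i0,w)$, which must
then be real, so $y$ never lies in the interior of $I_w$. As long as $y>0$ this means $y\geq\max(0,w)$ and
$dy/ds\geq-2y$. Hence $y$ stays positive along the whole path. But then (\ref{comp}) implies $b_+\leq x$,
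a contradiction. The case $b_-<x<0$ follows by symmetry. If $S=\infty$, each non-zero interior point of the
band is interior to the band of some finite part $[0,s]$ of the path, and $\im F(z)\geq\im y_z(s)$ gives the
same conclusion.

The measure is determined by quadratures. Put
\be
Z=z-\alpha_0,\qquad B(s)=\int_s^Sw\,ds',\qquad d_k=\int(x-\alpha_0)^k\,d\nu .
\ee
For large $z$ we have $y_z=Z+B(s)-\sum_k d_k(s)Z^{-k-1}$, with $d_k(0)=0$ and $d_k(S)=d_k$. We insert this into
\be
\frac{dy}{ds}=-w-\frac{w^2}{4y}-\frac{w^3}{8y^2}-\frac{5w^4}{64y^3}-\ldots
\ee
Each derivative $d_k'(s)$ is then a polynomial in $w$, $B$ and the preceding coefficients. The first results are
\be
\begin{array}{l}
\displaystyle d_0=\frac14\int_0^S w^2\,ds,\qquad d_1=\int_0^S\left(\frac{w^3}8-\frac{w^2B}4\right)ds,\\[3ex]
\displaystyle d_2=\frac{d_0^2}2+\int_0^S\left(\frac{5w^4}{64}-\frac{w^3B}4+\frac{w^2B^2}4\right)ds .
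\end{array}
\label{moments}
\ee
As $d_0>0$, the band has positive length. Since $\nu$ fills the band, the expansion of $F$ in powers of $1/z$
converges for $|z|>\max(b_+,-b_-)$ and diverges for smaller $|z|$.

\section{Real solutions: turning points \label{s4}}

We return to the cosmological solution $y$ of sect.\ \ref{s2}. By (\ref{comp}) its final density satisfies
$\rho_f\geq b_+$. For finite $S$ the inequality is strict precisely when $y$ avoids $I_w$, since this is an open
condition on the initial value. Thus $\rho_f=b_+$ if and only if the closed time interval contains a turning
point or $H_f=0$.

At such points eq.\ (\ref{ode}) is not Lipschitz, so we have to check that $F$ still selects the cosmological
solution. For $z>\rho_f$ let $\rho_z=e^{2s}y_z$. From the first equation (\ref{path}),
\be
\frac d{ds}\left(\sqrt{\rho_z}-\sqrt\rho\right)
=\frac{\rho_z-\rho}{\sqrt{\rho_z-U}+\sqrt{\rho-U}}
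\leq\frac{\sqrt{\rho_z}+\sqrt\rho}{\sqrt{\rho-U}}\left(\sqrt{\rho_z}-\sqrt\rho\right).
\ee
By the second equation (\ref{path}) the coefficient on the right is integrable over any finite part of the path,
because that part is traversed in finite cosmic time. Gronwall's inequality shows that $y_z(s)$ decreases to
$y(s)$ as $z$ decreases to $\rho_f$. For $S=\infty$ the tails are uniformly small by (\ref{speed}). We conclude
that in all cases
\be
F(\rho_f)=A .
\label{FA}
\ee
A single function therefore connects the two ends of the path, however many turning points lie between them.

The derivative of $F$ measures the expansion. Linearizing eq.\ (\ref{ode}) about $y_z$ gives
$\ln F'(z)=\int_0^S(\chi+1/\chi-2)\,ds$, with $\chi$ evaluated on $y_z$. As $z$ decreases to $\rho_f$ the
integrand increases. Monotone convergence and $|ds|=3\chi H\,dt$ lead to
\be
1+\int\frac{d\nu(x)}{(\rho_f-x)^2}=e^\Lambda,\qquad
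\Lambda=\int_0^S\left(\chi+\frac1\chi-2\right)ds=3\int_{t_i}^{t_f}(1-\chi)^2H\,dt ,
\label{Lambda}
\ee
where $\Lambda=\infty$ is allowed. This is a form of the known law $\delta H\propto a^{-3}$ \cite{sb}. If
$H_f>0$, then $\Lambda$ is finite for finite $S$. It is also finite for $S=\infty$ and $A>0$, as the
integrand in $s$ is then $O(w^2)$ at infinity. For $U\geq0$ we have $0\leq\chi\leq1$, and hence
\be
\Lambda\leq3N .
\label{LN}
\ee

\section{Matrix expansions: the general case \label{s5}}

To evolve the universe forward in time we must solve eq.\ (\ref{FA}) for $\rho_f$. This is a linear eigenvalue
problem. On the real Hilbert space of pairs $v=(\xi,f)$, with $\xi\in\mathbb R$ and $f\in L^2(\nu)$, define the
bounded symmetric operator
\be
J_A(\xi,f)=\left((\alpha_0+A)\,\xi+\int f\,d\nu,\;\;\xi+xf\right).
\ee
Let $p_k$ be the orthonormal polynomials of $\nu$. In the basis $e_0=(1,0)$, $e_{k+1}=(0,p_k)$ their three-term
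recurrence gives
\be
J_A=\begin{pmatrix}
\alpha_0+A&\sqrt{\beta_1}&&\\
\sqrt{\beta_1}&\alpha_1&\sqrt{\beta_2}&\\
&\sqrt{\beta_2}&\alpha_2&\ddots\\
&&\ddots&\ddots
\end{pmatrix},
\label{J}
\ee
where
\be
\beta_1=d_0,\qquad \alpha_1=\alpha_0+\frac{d_1}{d_0},\qquad \beta_2=\frac{d_2}{d_0}-\frac{d_1^2}{d_0^2},\quad\ldots
\label{coef}
\ee
In general $\alpha_n$ and $\beta_n$ are rational functions of $\alpha_0,d_0,\ldots,d_{2n-1}$, obtained by
Gram-Schmidt orthogonalization. We write $r_n(A)$ for the largest eigenvalue of the upper left
$(n+1)\times(n+1)$ block. It is the maximum of $\langle v,J_Av\rangle/\|v\|^2$ over pairs in which $f$ is a
polynomial of degree less than $n$, so it is non-decreasing in $n$.

For real $z\geq b_+$ or $z<b_-$, expanding the square and using (\ref{rep}) shows that
\be
\langle v,(z-J_A)v\rangle=[F(z)-A]\,\xi^2+\int\frac{[\xi-(z-x)f]^2}{z-x}\,d\nu .
\label{form}
\ee
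At $z=\rho_f$ the first term vanishes and the second is non-negative. For $z<b_-$ we have $F(z)\leq0$, and both
terms are non-positive. The spectrum of $J_A$ thus lies in $[b_-,\rho_f]$, and $r_n\leq\rho_f$.

Now let $q$ be a polynomial of degree at most $n$ with $q(\rho_f)=1$. The trial vector with $\xi=1$ and
$f=(1-q)/(\rho_f-x)$ has norm at least one, so
\be
0\leq\rho_f-r_n\leq E(q)\equiv\int\frac{q^2\,d\nu}{\rho_f-x} .
\label{E}
\ee
For $q=(x-b_-)^n/(\rho_f-b_-)^n$ the right-hand side tends to zero, by (\ref{Mbound}) and dominated convergence.
Therefore {\em for every potential, and every solution of the kind specified in sect.\ \ref{s2},}
\be
r_0(A)\leq r_1(A)\leq\ldots,\qquad \lim_{n\to\infty}r_n(A)=\max\,{\rm spec}\,J_A=\rho_f .
\label{limit}
\ee

We derive two bounds on the error. For the first, take $q$ proportional to the Chebyshev polynomial
$T_n\big((2x-b_+-b_-)/L\big)$. Then (\ref{E}) and (\ref{Mbound}) give
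\be
\rho_f-r_n\leq\frac M{\cosh^2n\theta},\qquad \cosh\theta=1+\frac{2(\rho_f-b_+)}L .
\label{geom}
\ee
The convergence is thus geometric on every finite path without turning points and with $H_f>0$.

The second bound remains effective at $\rho_f=b_+$. Suppose $\Lambda$ is finite. By (\ref{FA}) and
(\ref{Lambda}) the pair $\big(1,(\rho_f-x)^{-1}\big)$ is an eigenvector of $J_A$ with eigenvalue $\rho_f$ and
squared norm $e^\Lambda$. Hence the spectral measure $\mu$ of $J_A$ in the state $e_0$, a probability measure on
$[b_-,\rho_f]$, has weight at least $e^{-\Lambda}$ at $\rho_f$. For $\eta>0$ define a number $c$ and a polynomial
$Q$ of degree $n$ by
\be
\rho_f-c=(\rho_f-b_-)\tanh^2\eta,\qquad Q(x)=\frac{\sin(2n+1)\vartheta}{\sin\vartheta},\qquad
x=c-(c-b_-)\sin^2\vartheta .
\ee
On $[b_-,\rho_f]$ we have $(x-c)Q^2\geq-(c-b_-)$. At $x=\rho_f$, where $\vartheta=i\eta$, this expression equals
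$(c-b_-)\sinh^2(2n+1)\eta$. As $J_A$ is tridiagonal, the non-zero vector $v=Q(J_A)e_0$ lies in the span of
$e_0,\ldots,e_n$, and
\be
\langle v,(J_A-c)v\rangle=\int(x-c)\,Q^2\,d\mu\geq(c-b_-)\left[e^{-\Lambda}\cosh^2(2n+1)\eta-1\right].
\ee
The bracket is positive for $(4n+2)\eta=\Lambda+\ln4$, and then $r_n\geq c$. We arrive at
\be
0\leq\rho_f-r_n(A)\leq(\rho_f-b_-)\tanh^2\frac{\Lambda+\ln4}{4n+2} .
\label{univ}
\ee
If the potential is non-negative on the path, then $b_-=0$ and $\Lambda\leq3N$. With $r_n=3H_n^2$ this proves
the inequality (\ref{main}).

For an oscillating field the path depends on the positions of the turning points. These are determined
successively by the same construction. Let the field leave $u_i$ with density $\rho_i$ in the direction of $u_f$,
and form $J_A$ for the direct path between the two points. The field reaches $u_f$, with $H\dot u\neq0$
throughout, precisely when $A=F(z)$ for some $z>b_+$, that is, when $A>F(b_+)$. In that case $J_A$ has an eigenvalue
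above the band. In the opposite case eq.\ (\ref{form}) with $z=b_+$ shows that it has none. The monotonic
motion therefore ends at the first $u_f$ for which the eigenvalue meets the band. If the field starts from rest,
eq.\ (\ref{limit}) gives its density up to the next turning point, which is the first subsequent point where
$\max\,{\rm spec}\,J_A=V(u_f)$.

The band itself can be read off from the matrix. By Rakhmanov's theorem \cite{rakhmanov}, a measure
supported on an interval, with density positive almost everywhere on it, has the same limiting recurrence
coefficients and ratio asymptotics as the Chebyshev weight of that interval. We verified the hypothesis in
sect.\ \ref{s3}. Hence
\be
\alpha_n\to\frac{b_++b_-}2,\qquad \beta_n\to\frac{L^2}{16},\qquad
b_\pm=\lim_{n\to\infty}\left(\alpha_n\pm2\sqrt{\beta_n}\right),
\label{rakh}
\ee
and $p_{n+1}(\rho_f)/p_n(\rho_f)\to e^\theta$ for $\rho_f>b_+$.

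This also shows that the exponent in (\ref{geom}) is exact. Indeed, $\rho_f-r_n$ is the infimum of
$E(q)/(1+\|f\|^2)$ over the trial vectors used in (\ref{E}), and for $\rho_f>b_+$
\[
\|f\|^2\leq2e^\Lambda+\frac{2E(q)}{\rho_f-b_+},\qquad
(\rho_f-b_-)\,E(q)\geq\int q^2d\nu\geq\Big[\sum_{k\leq n}p_k^2(\rho_f)\Big]^{-1},
\]
the last step by the Cauchy-Schwarz inequality. Together with (\ref{geom}) this gives
$(\rho_f-r_n)^{1/n}\to e^{-2\theta}$.

\section{Matrix expansions: the big bang and the attractor \label{s6}}

We now take the infinite path $u=u_f+s$. Solutions with $A>0$ behave as $\rho\sim Ae^{2s}$, and emerge from a
big bang dominated by kinetic energy. Inversion of eq.\ (\ref{FA}) at large $A$ gives
\be
\rho_f=A+\alpha_0+\frac{d_0}A+\frac{d_1}{A^2}+\ldots
\label{kd}
\ee
For polynomial potentials the square root of this expression is the formal series of ref.\ \cite{mm}. Its
convergence follows from the fact that $F$ is one-to-one. A function $\zeta+c_0+O(1/\zeta)$ which is univalent for
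$|\zeta|>1$ omits only values within distance $2$ of $c_0$ \cite{pommerenke}. We apply this to $4F/L$, with
$z=\frac12(b_++b_-)+\frac L4(\zeta+\zeta^{-1})$. It follows that $F^{-1}$ is holomorphic, and the series
(\ref{kd}) converges, for
\be
|A|>\max(b_+-\alpha_0,\;\alpha_0-b_-).
\label{kdrange}
\ee
The series for $H_f$ converges there too, as $F^{-1}$ omits the band and so does not vanish.

Long inflation corresponds to the opposite limit $A\to0$. By an attractor we mean a solution $\rho_*$ which
descends from $u=\infty$ and satisfies
\be
0<V_0\leq U\leq\rho_*\leq CU\qquad\mbox{for } s\geq s_0,
\label{attr}
\ee
with constants $V_0$, $C$ and $s_0$. Such a solution exists and is unique if $V$ is smooth, $V$ and $V_u$ are
positive at large $u$, and $V_u/V$ has a limit smaller than $2$ \cite{ammv}. This includes monomial, Higgs,
Starobinsky and T-model potentials. Let $u_f$ be any point which the attractor reaches, with $H\geq0$, no later
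than its first turning point. Since $w\to0$, the attractor has $A=0$. On the other hand $F\geq0$ and $F'\geq1$ to
the right of the band, so $F$ has no zero there. Eqs.\ (\ref{FA}), (\ref{limit}) and (\ref{rakh}) then give
\be
\rho_*(u_f)=b_+=\lim_{n\to\infty}r_n(0)=\lim_{n\to\infty}\left(\alpha_n+2\sqrt{\beta_n}\right).
\label{edge}
\ee
Thus the coefficients of the expansion about kinetic dominance determine the one solution which has no kinetic
phase. Moreover $F(b_+)=0$, so each $A\geq0$ corresponds to a solution, with final density $\rho_f(A)$.

To obtain a rate of convergence which is uniform in $A$, we need a lower bound on the weight of $\nu$ near $b_+$.
Let $\rho$ be the solution with $\rho_f=b_++\sigma$, $\sigma>0$, and let $\chi$ and $\Lambda$ refer to it. The
difference $D=\rho-\rho_*$ satisfies
\be
\frac{dD}{ds}=\frac{2\,(\rho+\rho_*-U)\,D}{R(\rho,U)+R(\rho_*,U)}\leq2\left(\chi+\frac1\chi\right)D
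\qquad\Rightarrow\qquad D(s)\leq\sigma\,e^{2\Lambda+4s}.
\ee
Let $s_1$ be the first $s\geq s_0$ with $\rho\geq2CU$. It is finite, because $y\geq\sigma$ by (\ref{comp}) while
$w\to0$. For $s_0\leq s<s_1$ we have $\chi^2\leq1-1/(2C)$. Hence $\chi+1/\chi-2\geq\kappa$ there, with $\kappa>0$
depending only on $C$, and $\Lambda\geq\kappa(s_1-s_0)$. Therefore
\[
CV_0\leq D(s_1)\leq\sigma\,e^{4s_0}\,e^{(2+4/\kappa)\Lambda}.
\]
With $\gamma=\kappa/(2\kappa+4)$ and a constant $c_1>0$, this and eq.\ (\ref{Lambda}) give for every $\delta>0$
\be
c_1\sigma^{-\gamma}\leq e^\Lambda\leq1+\frac{d_0}{\delta^2}+\frac{\nu([b_+-\delta,b_+])}{\sigma^2}.
\ee
Choosing $\sigma=\delta^{3/\gamma}$ we find, for all sufficiently small $\delta$,
\be
\nu([b_+-\delta,b_+])\geq\delta^{6/\gamma}.
\ee

Now take the trial vector $(0,f)$, where $f$ is the Chebyshev polynomial of degree $n-1$ for the interval
$[b_-,b_+-2\delta]$. On that interval $|f|\leq1$. On $[b_+-\delta,b_+]$ we have
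$f\geq\frac12e^{(n-1)\sqrt{\delta/L}}$, since ${\rm arccosh}(1+2\tau)\geq\sqrt\tau$ for $0\leq\tau\leq1$. Hence
\be
\int(x-b_++2\delta)\,f^2\,d\nu\geq\frac14\,\delta^{1+6/\gamma}\,e^{2(n-1)\sqrt{\delta/L}}-Ld_0 .
\ee
Fix $K>2+12/\gamma$ and put $\delta=L\,(K\ln n/n)^2$. For large $n$ the right-hand side is positive, so
$r_n(A)\geq b_+-2\delta$ for every $A$. If $\rho_f\leq b_++\delta$ the error is therefore at most $3\delta$. If
$\rho_f>b_++\delta$ then $\theta\geq\sqrt{\delta/L}$, and (\ref{geom}) bounds the error by $4Mn^{-2K}$. We conclude
that {\em under the condition (\ref{attr})}
\be
\sup_{A\geq0}\,\left[\rho_f(A)-r_n(A)\right]=O\!\left(\frac{\ln^2n}{n^2}\right).
\label{uniform}
\ee
One sequence of algebraic functions of $A$ thus approximates the whole family, from kinetic dominance to the
attractor itself, without any matching.

\section{Exponential and quadratic potentials \label{s7}}

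We illustrate the construction on the infinite path with $u_f=0$. For $V=e^{\lambda u}$ with $p=2-\lambda>0$ we have
$w=e^{-ps}$ and $B=w/p$. Eqs.\ (\ref{moments}) and (\ref{coef}) give
\be
\alpha_0=\frac1p,\qquad\beta_1=\frac1{8p},\qquad\alpha_1=\frac{p+1}{3p},\qquad
\beta_2=\frac1{18p^2}+\frac1{144p}+\frac{13}{288}.
\ee
For $\lambda=0$ the solutions are $\rho=\cosh^2(s+{\rm const})$, so that $F=\frac14(\sqrt z+\sqrt{z-1})^2$. Then
$\nu$ is a semicircle distribution, with $\alpha_n=1/2$ and $\beta_n=1/16$ for all $n$. The eigenvalue above the
band is $A+1/2+1/(16A)$, for $A>1/4$.

For $0<\lambda<2$ the attractor is the power-law solution $\rho_*=V/(1-\lambda^2/4)$ \cite{sb,vh}. For $\lambda=1$
this gives $b_+=4/3$, and eq.\ (\ref{rakh}) requires $\alpha_n\to2/3$ and $\beta_n\to32/288$. The low-order values
are already $\alpha_1=2/3$ and $\beta_2=31/288$. The first two lower bounds on $b_+$ are $r_0(0)=1$ and
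$r_1(0)=(10+\sqrt{22})/12\approx1.22$.

Next consider the potentials $V=\varepsilon+m^2u^2/3$ of ref.\ \cite{vh}, with all densities measured in units of
$m^2/3$. The integrals are elementary:
\be
\alpha_0=\frac14+\frac\varepsilon2,\qquad d_0=\frac3{512}+\frac\varepsilon{64}+\frac{\varepsilon^2}{16},\qquad
d_1=-\frac1{1944}-\frac\varepsilon{432}-\frac{\varepsilon^2}{72}.
\ee
For $\varepsilon=0$ there is an independent check. The series of ref.\ \cite{mm} reads at $u=0$
\[
\sqrt{\rho_f}=\sqrt A\left(1+\frac1{8A}-\frac5{1024A^2}+\frac{703}{1990656A^3}+\ldots\right),
\]
and its square reproduces eq.\ (\ref{kd}) with the values above. These terms blow up as $A\to0$. The same
information, arranged as a $2\times2$ matrix, gives the bound
\be
\rho_f\geq r_1(A)=\frac12\left[A+\frac{601}{1458}+\sqrt{\left(A+\frac{64}{729}\right)^2+\frac3{128}}\;\right],
\ee
which holds for all $A\geq0$. In particular $H>0.18\,m$ when the attractor first crosses the minimum of the
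potential. All the $\alpha_n$ and $\beta_n$ are rational numbers in this case, and by eqs.\ (\ref{rakh}) and
(\ref{edge}) the exact value is given by $9H^2=2m^2\lim\alpha_n$.

\section{Discussion and conclusions \label{s8}}

The regular and turning-point series of ref.\ \cite{vh} have been replaced by the single monotonic limit
(\ref{limit}). It needs no analyticity or sign condition on the potential, and it holds through turning points
and up to the moment of recollapse. Its error obeys the explicit bounds (\ref{geom}) and (\ref{univ}). The formal
expansion about kinetic dominance has been shown to converge in the domain (\ref{kdrange}). When its coefficients
are rearranged into the matrix (\ref{J}), the resulting approximations converge uniformly down to the attractor.

Some questions remain open. We have not determined the radii of convergence of the series in powers of the field.
Nor have we proved convergence of the particular Pad\'e approximants of refs.\ \cite{lpb,au,ma}, which are taken in
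other variables. The constant in (\ref{uniform}) depends on the potential and on $u_f$, and we do not know whether
the logarithm can be removed. Finally, the argument uses the fact that eq.\ (\ref{ode}) is a closed equation for
the density. Spatial curvature, matter or a second field destroy this property, and would require a different
approach.

\begin{thebibliography}{99}
\bibitem{linde} A.D.\ Linde, Phys.\ Lett.\ B129 (1983) 177.
\bibitem{wetterich} C.\ Wetterich, Nucl.\ Phys.\ B302 (1988) 668.
\bibitem{sb} D.S.\ Salopek and J.R.\ Bond, Phys.\ Rev.\ D42 (1990) 3936.
\bibitem{fss} P.\ Fr\'e, A.\ Sagnotti and A.S.\ Sorin, {\em Integrable scalar cosmologies I}, arXiv:1307.1910.
\bibitem{vh} J.W.\ van Holten, {\em On single scalar field cosmology}, arXiv:1301.1174.
\bibitem{hblh} W.J.\ Handley, S.D.\ Brechet, A.N.\ Lasenby and M.P.\ Hobson, Phys.\ Rev.\ D89 (2014) 063505.
\bibitem{ringstrom} H.\ Ringstr\"om, {\em On the structure of big bang singularities in spatially homogenous
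solutions to the Einstein non-linear scalar field equations}, arXiv:2505.00429.
\bibitem{hlh} W.\ Handley, A.\ Lasenby and M.\ Hobson, {\em Logolinear series expansions with applications to
primordial cosmology}, arXiv:1901.07540.
\bibitem{mm} E.\ Medina and L.\ Mart\'{\i}nez Alonso, {\em Kinetic dominance and psi series in the
Hamilton-Jacobi formulation of inflaton models}, arXiv:2008.07963.
\bibitem{lpb} A.R.\ Liddle, P.\ Parsons and J.D.\ Barrow, {\em Formalising the slow-roll approximation in
inflation}, arXiv:astro-ph/9408015.
\bibitem{au} A.\ Alho and C.\ Uggla, {\em Global dynamics and inflationary center manifold and slow-roll
approximants}, arXiv:1406.0438.
\bibitem{ammv} G.\ \'Alvarez, L.\ Mart\'{\i}nez Alonso, E.\ Medina and J.L.\ V\'azquez, {\em Separatrices in the
Hamilton-Jacobi formalism of inflaton models}, arXiv:1911.04750.
\bibitem{ma} E.\ Medina and G.\ \'Alvarez, {\em Adaptive asymptotic solutions of inflationary models in the
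Hamilton-Jacobi formalism: application to T-models}, arXiv:2304.05650.
\bibitem{bauer} R.O.\ Bauer, {\em Chordal Loewner families and univalent Cauchy transforms}, arXiv:math/0306130.
\bibitem{fhs} U.\ Franz, T.\ Hasebe and S.\ Schlei{\ss}inger, {\em Monotone increment processes, classical Markov
processes, and Loewner chains}, arXiv:1811.02873.
\bibitem{akhiezer} N.I.\ Akhiezer, {\em The Classical Moment Problem} (Hafner, New York, 1965).
\bibitem{kaniel} S.\ Kaniel, Math.\ Comp.\ 20 (1966) 369.
\bibitem{lmsw} J.J.\ Loeffel, A.\ Martin, B.\ Simon and A.S.\ Wightman, Phys.\ Lett.\ B30 (1969) 656.
\bibitem{rakhmanov} E.A.\ Rakhmanov, Math.\ USSR Sb.\ 32 (1977) 199 and 46 (1983) 105; see also
S.A.\ Denisov, Proc.\ Amer.\ Math.\ Soc.\ 132 (2004) 847.
\bibitem{pommerenke} Ch.\ Pommerenke, {\em Univalent Functions} (Vandenhoeck \& Ruprecht, G\"ottingen, 1975), ch.\ 1.
\end{thebibliography}

\end{document}
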